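# Which Queries Have Small Decision Diagrams?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability of a database query can be computed by compiling its *lineage* into a decision diagram, as model counters based on backtracking search implicitly do. Jha and Suciu determined which unions of conjunctive queries have small ordered decision diagrams. They left open the corresponding question for *free* diagrams (FBDDs), in which the order of the tests may depend on the data. We settle this question for all Boolean combinations of conjunctive queries, with self-joins, constants, and relations of any arity. For each query, either an FBDD for the lineage can be built in polynomial time, or every FBDD for the lineage over an $n$-element domain has size $2^{\Omega(n)}$. The lower bound is unconditional and extends to decision-DNNFs, even with negation. The two cases are separated by a decidable criterion, the existence of a *schedule*.

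## 1 Introduction

In *query compilation*, a query is studied through a Boolean function. This function, the *lineage*, has one variable for each tuple of the database and tells which sets of tuples satisfy the query. If the tuples are present independently with given probabilities, then the probability of the query is a weighted count of the models of its lineage. The count is easy to obtain from a decision diagram that tests no variable twice on a path, a so-called *free binary decision diagram* (FBDD). Model counters based on backtracking search, caching, and decomposition into components produce a somewhat more general diagram, a *decision-DNNF*, as their trace [Huang and Darwiche 2007]. A lower bound on such diagrams therefore applies to these counters, whatever their heuristics.

Dalvi and Suciu [2012] proved that the probability of a union of conjunctive queries is either computable in polynomial time or #P-hard. Their algorithm works on the query rather than on its lineage, and it was natural to ask how much of its power is available to decision diagrams. Jha and Suciu [2013] showed that the unions with polynomial-size *ordered* diagrams are exactly the inversion-free ones. For FBDDs they gave a sufficient condition and a tractable query that has no polynomial-size diagrams, but no characterization.

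Later work strengthened the lower bounds. Beame, Li, Roy, and Suciu [2013] proved a bound of $2^{\Omega(\sqrt n)}$ on decision-DNNFs for non-hierarchical unions. The work closest to ours is their study of the Boolean combinations of a particular chain of queries [Beame et al. 2017]. For combinations that depend on the whole chain, they obtained a bound of $2^{\Omega(n)}$ for FBDDs and $2^{\Omega(\sqrt n)}$ for decision-DNNFs with negation. They also proved a dichotomy for a slight extension of this family. Bova and Szeider [2017] treated circuits that split their variables along one fixed tree. Most recently, Mengel and Vinall-Smeeth [2026] proved a bound of $2^{\Omega(n)}$ in the stronger model of d-DNNFs, for non-hierarchical conjunctive queries without self-joins. These results do not decide, for a general union, whether small FBDDs exist, and they do not exclude intermediate rates of growth.

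What does a diagram gain by being free? Consider the following query of Jha and Suciu:
$$Q_V=\exists xy\,(R(x)\wedge S(x,y))\ \vee\ \exists xy\,(S(x,y)\wedge T(y))\ \vee\ \exists xy\,(R(x)\wedge T(y)).$$
The first disjunct calls for reading $S$ by rows and the second for reading it by columns, and no fixed order serves both. A free diagram can begin with $R$. If $R$ is empty, the first disjunct disappears. As soon as an $R$-tuple turns up, the diagram turns to $T$. Either it finds a $T$-tuple and accepts, or the second disjunct disappears. Thus the diagram follows one plan until it meets a pattern that it has not met before, and then changes its plan.

We show that this behavior, repeated within rows, within cells, and so on, accounts for every query with small diagrams. A *schedule* prescribes an order of reading for each collection of patterns that may have been seen. The order must allow the diagram to forget any block of tuples that contains no new pattern. A query that has schedules can be compiled in polynomial time. Conversely, we extract a schedule from any family of diagrams of size $2^{o(n)}$, however irregular. To do so, we run a diagram on exponentially many inputs, all obtained from one finite instance by duplicating elements, and observe the order in which it reads a randomly placed set of tuples.

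The outcome is a decidable dichotomy for all Boolean combinations of conjunctive queries. It shows that neither decomposition into components nor negation enlarges the class of queries with polynomial-size diagrams. It also replaces the $2^{\Omega(\sqrt n)}$ bounds mentioned above by $2^{\Omega(n)}$, which is optimal in general.

## 2 Definitions and Notation

This section fixes our conventions for queries and diagrams.

### 2.1 Queries and lineages

Fix a finite relational schema of maximum arity $r\ge1$ and a finite set of constants. All other domain values are called *elements*. A *tuple* is a ground atom, and an *instance* is a finite set of tuples. For a set $A$ of elements, $\mathrm{Tup}(A)$ is the set of all tuples whose arguments are constants or members of $A$. We apply maps on elements to tuples and instances, leaving constants fixed. A *homomorphism* from $D$ to $E$ is a map $h$ from elements to elements or constants with $h(D)\subseteq E$.

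A *conjunctive query* is an existentially closed conjunction of relational atoms. Throughout, $Q$ is a fixed Boolean combination of $p$ conjunctive queries, each with at most $k$ variables. We write $Q(D)\in\{0,1\}$ for its value on $D$. Constants in asymptotic notation may depend on $Q$.

**Definition 2.1 (Lineage).** The *lineage* of $Q$ on an instance $D$ is the function that maps each $X\subseteq D$ to $Q(X)$. Its variables are the tuples of $D$. We denote by $Q_n$ the lineage on $\mathrm{Tup}([n])$, where $[n]=\{1,\dots,n\}$.

Up to renaming, the lineage on any instance with at most $n$ elements is obtained from $Q_n$ by setting some variables to $0$.

### 2.2 Decision diagrams

We prove the lower bound for the following model, due to Beame et al. [2017].

**Definition 2.2 (DLDD).** A *decomposable logic decision diagram* is a rooted directed acyclic graph with three kinds of nodes. A *sink* has the value $0$ or $1$. A *decision node* tests a variable and takes the value of its $0$-child or its $1$-child accordingly. A *gate* applies a Boolean function to the values of its one or two children.

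Let $\mathrm{var}(v)$ be the set of variables tested at or below $v$. We require that no path test a variable twice, and that the children $v_1,v_2$ of a binary gate satisfy $\mathrm{var}(v_1)\cap\mathrm{var}(v_2)=\emptyset$. The *size* of the diagram is its number of nodes.

An FBDD is a DLDD without gates, and a decision-DNNF is a DLDD whose gates are conjunctions. Since gates can negate, a lower bound on DLDDs for $Q_n$ also holds for $\neg Q_n$.

## 3 Types, Closed Sets, and Schedules in Query Compilation

Section 3.1 describes what a diagram remembers and what it may forget. Section 3.2 defines our criterion, and Section 3.3 compares it with earlier ones through two examples.

### 3.1 Types and closed sets

From now on, $\vec a$ denotes a possibly empty sequence of at most $r$ distinct elements. If $\vec a$ is nonempty, $\vec a^-$ is obtained by deleting its last entry. The following is the usual logical notion of type, restricted to conjunctive queries.

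**Definition 3.1 (Type).** We write $D\preceq_{\vec a}E$ if every subset of $D$ with at most $k$ elements outside $\vec a$ has a homomorphism to $E$ that fixes $\vec a$. A *probe* is an instance over the entries of $\vec a$, named by their positions, and $k$ further fixed names. The *type* $\mathrm{tp}(D,\vec a)$ is the set of probes that have a homomorphism to $D$ fixing $\vec a$. Its *length* is $|\vec a|$.

The entries of $\vec a$ need not occur in $D$. We omit $\vec a$ when it is empty. The following facts are immediate from the definition.

- $D\preceq_{\vec a}E$ iff $\mathrm{tp}(D,\vec a)\subseteq\mathrm{tp}(E,\vec a)$. This holds whenever $D$ has a homomorphism to $E$ fixing $\vec a$, in particular when $D\subseteq E$.
- If $\mathrm{tp}(D)=\mathrm{tp}(E)$, then $Q(D)=Q(E)$.
- $D\preceq_{\vec a}E$ implies $D\preceq_{\vec a^-}E$. Thus $\tau=\mathrm{tp}(D,\vec a)$ determines its *parent* $\tau^-=\mathrm{tp}(D,\vec a^-)$.
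- There are finitely many types. Keeping one image of each probe gives a representative of computably bounded size, so the types can be listed effectively.

**Lemma 3.2 (Replacement).** *Suppose that $D\preceq_{\vec a}E$, and that every element of $D$ that occurs in $Y$ or in $\vec b$ belongs to $\vec a$. Then $D\cup Y\preceq_{\vec b}E\cup Y$.*

**Proof.** Let $G\subseteq D\cup Y$ have at most $k$ elements outside $\vec b$. Then $G\cap D$ has at most $k$ elements outside $\vec a$, so it has a homomorphism to $E$ fixing $\vec a$. Extend this map by the identity on the elements not in $G\cap D$. The extension fixes $\vec b$ and all elements of $Y$, and hence maps $G$ into $E\cup Y$. ∎

Let $A$ be a finite set of elements containing $\vec a$, and let $\tau$ be a type of length $|\vec a|$. We denote by $B(\vec a,\tau)$ an instance that has type $\tau$ over $\vec a$ and has no element in $A\setminus\vec a$. It stands for the patterns seen so far.

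**Definition 3.3 (Closed set).** Let $B=B(\vec a,\tau)$. A set $P\subseteq\mathrm{Tup}(A)$ is *$(\vec a,\tau)$-closed* if
$$Q(B\cup X\cup Y)=Q(B\cup Y)$$
for all $X\subseteq P$ with $X\preceq_{\vec a}B$ and all $Y\subseteq\mathrm{Tup}(A)\setminus P$.

By Lemma 3.2, the choice of $B$ does not matter. Intuitively, if $P$ has been read and nothing new was found in it, then its contents can no longer affect the answer.

### 3.2 Schedules

An *ordering* of $\mathrm{Tup}(A)$ is a total preorder on it, that is, a partition into linearly ordered nonempty *blocks*. A *prefix* is the union of an initial sequence of blocks.

**Definition 3.4 (Schedule).** A *schedule* for $Q$ over $A$ assigns an ordering $\sqsubseteq_{\vec a,\tau}$ of $\mathrm{Tup}(A)$ to every sequence $\vec a$ in $A$ and every type $\tau$ of length $|\vec a|$, so that the following conditions hold.

- **S1.** If $\vec a$ is nonempty, every prefix of $\sqsubseteq_{\vec a^-,\tau^-}$ is a prefix of $\sqsubseteq_{\vec a,\tau}$.
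- **S2.** If a block of $\sqsubseteq_{\vec a,\tau}$ has more than one tuple, some element outside $\vec a$ occurs in all of its tuples.
- **S3.** Every prefix of $\sqsubseteq_{\vec a,\tau}$ is $(\vec a,\tau)$-closed.

The query is *schedulable* if it has a schedule over every finite set.

To illustrate S2 and S3, take $Q_V$, the empty sequence, and an instance $B$ that falsifies $Q_V$. Then $B$ has no $R$-tuple or no $T$-tuple. Suppose that it has no $T$-tuple. List the $T$-tuples one at a time, followed by the rows $\{R(a)\}\cup\{S(a,b):b\in A\}$. If a prefix contains only $T$-tuples, then $X\preceq B$ forces $X=\emptyset$. For a longer prefix, $B\cup X\cup Y$ has no $T$-tuple, so only the first disjunct matters. The set $X$ does not satisfy it and shares no row with $B\cup Y$. Hence every prefix is closed.

### 3.3 Comparison with other criteria

A single block often suffices to rule out a schedule.

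**Proposition 3.5.** *Let $Q$ be schedulable, and let $B$ and $U\ne\emptyset$ be instances with no common element. There is a nonempty $\Delta\subseteq U$, either a singleton or a set of tuples with a common element, such that $Q(B\cup X\cup Y)=Q(B\cup Y)$ whenever $X\subseteq\Delta$, $X\preceq B$, and $Y\subseteq U\setminus\Delta$.*

**Proof.** Take a schedule over the elements of $U$. In the ordering for the empty sequence and $\mathrm{tp}(B)$, let $\Delta$ be the intersection of $U$ with the first block that meets $U$. Apply S2 and S3. ∎

Our first example is the family of Beame et al. [2017]. Consider the chain
$$R(x),\ S_1(x,y),\ \dots,\ S_m(x,y),\ T(y),$$
where $m\ge1$, and let $h_0,\dots,h_m$ be the conjunctive queries formed by its consecutive pairs. Let $Q=f(h_0,\dots,h_m)$, where $f$ depends on all its arguments. Take $B$ with one tuple of each relation, all arguments being distinct elements. Let $U$ be the union of the chains for $x\in I$ and $y\in J$, where $I$ and $J$ are disjoint sets of $m+2$ new elements.

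Suppose that $\Delta$ is as in Proposition 3.5, and choose a chain, on $x$ and $y$, that meets $\Delta$. Its two ends have no common element, so it has consecutive tuples $t\in\Delta$ and $t'\notin\Delta$. They form a match of some $h_i$. Choose values for the other $h_j$ under which $f$ depends on $h_i$. Let $Y$ consist of $t'$ and one match of each $h_j$ that is to be true, each on its own row and column, avoiding $x$ and $y$. Then $Y\cap\Delta=\emptyset$, and $X=\{t\}$ contradicts the proposition. So $Q$ is not schedulable.

Some of these queries have tractable probabilities because a hard term cancels in an inclusion–exclusion formula. One might expect that, among tractable unions, such cancellation is the only obstacle to small diagrams. This is not so. Let $Q=(c_1\wedge c_2)\vee c_3$, where
$$
\begin{aligned}
c_1&=\exists xy\ \ S(x,y)\wedge S_1(x,y),\\
c_2&=\exists xyy'\ \ S(x,y)\wedge S_2(x,y'),\\
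c_3&=\exists xx'y\ \ S(x,y)\wedge S_3(x,y)\wedge S(x',y)\wedge S_2(x',y).
\end{aligned}
$$
Since $c_3$ implies $c_2$, we have $Q=(c_1\vee c_3)\wedge c_2$ and
$$\Pr[Q]=\Pr[c_1\vee c_3]+\Pr[c_2]-\Pr[c_1\vee c_2].$$
Nothing cancels, and each term has a small ordered diagram, by columns for the first term and by rows for the others.

To see that $Q$ is not schedulable, let $B=\{S_1(1,2),S_2(3,4),S(5,6),S_3(5,6)\}$. Let $U$ contain all tuples over $I\times J$, for disjoint sets $I,J$ of two new elements each. Write $x'$ for the row other than $x$, and $y'$ for the column other than $y$. A set $\Delta$ as in Proposition 3.5 lies in one row or one column.

Suppose that $\Delta$ contains exactly one tuple of a match of $c_1$ or $c_2$, say in the cell $(x,y)$. Let $X$ consist of that tuple. Let $Y$ consist of its partner and a match of the other of the two queries in the cell $(x',y')$. Adding $X$ to $B\cup Y$ then makes $Q$ true, a contradiction. It follows that either $\Delta$ has only $S_3$-tuples, or it contains both $S$-tuples of a row and lies in that row.

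In both cases there is a cell $(x,y)$ such that $\Delta$ meets $\{S(x,y),S_3(x,y)\}$ and avoids $\{S(x',y),S_2(x',y)\}$. Split these four tuples into the set $X$ of those in $\Delta$ and the set $Y$ of the others. Then $X\preceq B$, and again adding $X$ changes $Q$ from false to true.

## 4 Computing Decision Diagrams for Lineages

We first state the dichotomy and its lower bound. We then show how to recognize and compile the schedulable queries.

### 4.1 The general case

**Theorem 4.1.** *Let $Q$ be a Boolean combination of conjunctive queries. The following are equivalent:*

*(a) $Q$ is schedulable;*

*(b) an FBDD for the lineage of $Q$ on a given instance can be computed in polynomial time;*

*(c) $Q_n$ has decision-DNNFs of polynomial size;*

*(d) for every $\delta>0$, there are infinitely many $n$ for which $Q_n$ has a DLDD of size at most $2^{\delta n}$.*

*Moreover, it is decidable whether a given $Q$ satisfies these conditions.*

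Clearly (b) implies (c), and (c) implies (d). Decidability and the implication from (a) to (b) are proved in Section 4.2. The remaining implication is the next theorem, which we prove in Appendix B.

**Theorem 4.2.** *If $Q$ is not schedulable, then every DLDD for $Q_n$ has size $2^{\Omega(n)}$.*

The exponent cannot be improved in general. Each query $f(h_0,\dots,h_m)$ has an FBDD of size $2^{O(n)}$, which stores all of $R$ and $T$ and then reads the remaining tuples cell by cell. If $f$ depends on all its arguments, the optimal DLDD size is therefore $2^{\Theta(n)}$.

### 4.2 The tractable case

We begin by giving schedules a finite description. The *pattern* of a triple $(\vec a,t,t')$ over $[n]$ is obtained by renumbering its elements $1,2,\dots$ in increasing order. A schedule is *invariant* if the truth of $t\sqsubseteq_{\vec a,\tau}t'$ depends only on $\tau$ and this pattern. A pattern has at most $3r$ elements, so an invariant schedule is given by a finite table. Put $\ell=r(r+3)+2pk$.

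**Lemma 4.3.** *The query $Q$ is schedulable iff it has an invariant schedule over $[\ell]$. The table of such a schedule defines a schedule over $[n]$ for every $n$. In particular, schedulability is decidable.*

**Proof.** A family of binary relations $\sqsubseteq_{\vec a,\tau}$ fails to be a schedule iff, for some $(\vec a,\tau)$, it has one of the following violations:

1. at most three tuples on which the relation is not a total preorder;
2. two tuples that are strictly ordered by the parent relation but not strictly ordered in the same direction by this one;
3. between two and $r+1$ equivalent tuples with no common element outside $\vec a$;
4. sets $X\preceq_{\vec a}B=B(\vec a,\tau)$ and $Y$, with at most $2pk$ elements altogether, such that all of $X$ strictly precedes all of $Y$ and $Q(B\cup X\cup Y)\ne Q(B\cup Y)$.

For the bound in item 3, take one tuple of an offending block and, for each of its elements outside $\vec a$, a tuple that omits that element. If it has no such elements, add any second tuple. For the bound in item 4, choose one match of each conjunctive query that holds in $B\cup X\cup Y$, and likewise for $B\cup Y$. Discarding the tuples of $X$ and $Y$ outside these matches changes neither value of $Q$.

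Each violation involves at most $\ell$ elements, including $\vec a$. The list also shows that the restriction of a schedule to a subset of the elements is a schedule.

Suppose that $Q$ is schedulable, and take a schedule over $[n]$ for a sufficiently large $n$. Color each set of at most $3r$ elements by the relations induced on it, after increasing renumbering. By Ramsey's theorem, there are $\ell$ elements among which the color of a set depends only on its size. The restriction to these elements is an invariant schedule.

Conversely, the table of an invariant schedule over $[\ell]$ defines relations over any $[n]$. Increasing renumbering would turn a violation over $[n]$ into one over $[\ell]$, so these relations form a schedule. Finally, there are finitely many tables, and each can be checked over $[\ell]$. ∎

**Theorem 4.4.** *If $Q$ is schedulable, then an FBDD for its lineage on a given instance can be computed in polynomial time.*

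**Proof.** It suffices to treat $Q_n$. We use the schedule given by a fixed table. We describe a procedure that reads each bit of an input $D\subseteq\mathrm{Tup}([n])$ once, and we show that it has polynomially many configurations.

The procedure maintains a set $M\subseteq D$ of remembered tuples and a set $\mathcal L$ of prefixes whose union is the set of tuples read so far. It starts with $M=\mathcal L=\emptyset$, calls $\mathrm{Scan}$ on the empty sequence and $\mathrm{Tup}([n])$, and outputs $Q(M)$. A call $\mathrm{Scan}(\vec a,\Gamma)$ works as follows.

1. Set $\tau:=\mathrm{tp}(M,\vec a)$, $M_0:=M$, and $\mathcal L_0:=\mathcal L$.
2. Go through the blocks $\Delta\subseteq\Gamma$ of $\sqsubseteq_{\vec a,\tau}$ in order. Let $P$ be the prefix that ends with $\Delta$.
   - (a) If $\Delta=\{t\}$, then, unless $t\in\bigcup\mathcal L$, read $t$ and add it to $M$ if it is present; afterwards add $P$ to $\mathcal L$. If $|\Delta|>1$, call $\mathrm{Scan}(\vec ab,\Delta)$, where $b$ is the least element supplied by S2.
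   - (b) If $\mathrm{tp}(M,\vec a)=\tau$, reset $M:=M_0$ and $\mathcal L:=\mathcal L_0\cup\{P\}$, and proceed to the next block.
   - (c) Otherwise leave the loop. Return if $\vec a$ is nonempty and $\mathrm{tp}(M,\vec a^-)\ne\tau^-$; else go to step 1.
3. Return.

*The procedure is well defined.* In every call, each tuple of $\Gamma$ contains all of $\vec a$. When $|\vec a|=r$, S2 therefore makes every block inside $\Gamma$ a singleton, and the recursion stops.

A call never removes a tuple that was in $M$ at its entry. Between successive executions of step 1, the set $M$ grows and its type over $\vec a$ strictly increases. Hence a call executes step 1 at most $H$ times, where $H$ is the number of types, and the procedure terminates.

By induction along the execution, every recursive call has two further properties.

- On entry, $\Gamma$ is a block of the ordering for $\vec a^-$ and $\mathrm{tp}(M,\vec a^-)$, and all earlier blocks have been read.
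- The call reads only tuples of $\Gamma$. On return, either all of $\Gamma$ has been read or $\mathrm{tp}(M,\vec a^-)$ has changed.

Indeed, step (c) ensures that $\tau^-$ is the same at every execution of step 1. By S1, $\Gamma$ is then a union of consecutive blocks of $\sqsubseteq_{\vec a,\tau}$, preceded by the same tuples as in the parent ordering. Every iteration begins with $M=M_0$. The test in (b) can succeed only if all of $\Delta$ has been read. At that point all of $P$ has been read, and everything read since step 1 lies in $P$. This also shows that $\bigcup\mathcal L$ is maintained correctly.

*The output is correct.* We claim that after every step,
$$Q\bigl(M\cup(D\setminus\textstyle\bigcup\mathcal L)\bigr)=Q(D).$$
Reading a tuple does not change the instance on the left. Consider a reset in (b). Put $B=B(\vec a,\tau)$ and $Y=D\setminus\bigcup\mathcal L$, so that $Y\cap P=\emptyset$. Let $N$ be either $M$ or $M_0$. Both have type $\tau$ over $\vec a$, so Lemma 3.2 gives $B\cup N\cup Y\preceq N\cup Y$. Also $N\cap P\preceq_{\vec a}B$. Using S3, we obtain
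$$Q(N\cup Y)=Q(B\cup N\cup Y)=Q\bigl(B\cup(N\setminus P)\cup Y\bigr).$$
Since $M\setminus P=M_0\setminus P$, the reset preserves the value. The outermost call returns only after all tuples have been read, so the output is $Q(D)$.

*There are few configurations.* We bound the amount $\gamma_j$ by which $|M|+|\mathcal L|$ can exceed its entry value during a call with $|\vec a|=j$. Put $\gamma_{r+1}=0$. At the beginning of an iteration, $|M|+|\mathcal L|$ exceeds its value at step 1 by at most one. Step (a) adds at most $2+\gamma_{j+1}$. Thus $\gamma_j\le H(3+\gamma_{j+1})$, and $|M|+|\mathcal L|$ is bounded by a constant.

A block or a prefix is named by $\vec a$, $\tau$, and one tuple, and the stack has at most $r+1$ frames. A configuration therefore takes $O(\log n)$ bits.

Form a diagram with a decision node for each reachable configuration that is about to read a tuple, and with sinks for the outputs. No path tests a tuple twice, because the set of tuples read only grows. Successors can be computed in polynomial time from the table. This is the required FBDD. ∎

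## 5 Conclusion

A query has small free decision diagrams exactly when it can be evaluated by reading blocks of tuples, forgetting those that show nothing new, and changing the order when a new pattern appears. This property is decidable. When it fails, every model counter whose trace is a decision-DNNF needs exponential time on the lineage, with or without negation. Our lower bound uses the fact that the input determines how the diagram is traversed. It does not classify queries for d-DNNFs or for the more general circuits studied by Monet [2020].

## Appendix A: Two Counting Inequalities

The first inequality is a special case of the generalized Hölder inequality of Finner [1992]. It is closely related to Shearer's inequality [Chung et al. 1986].

**Lemma A.1.** *Consider finitely many independent random variables and $d\ge2$ events $E_1,\dots,E_d$, each determined by a specified subset of the variables. If no variable belongs to all $d$ subsets, then*
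$$\Pr[E_1\cap\dots\cap E_d]\le\prod_{i=1}^d\Pr[E_i]^{1/(d-1)}.$$

The second is a standard consequence of the subadditivity of entropy. Let $|K|=q\ge2$, and let $\mathcal A\subseteq K^n$ be nonempty. Call a set $J$ of $d$ coordinates *free* for $\mathcal A$ if every map $J\to K$ is the restriction of at least a fraction $q^{-d}/2$ of $\mathcal A$.

**Lemma A.2.** *For all $q\ge2$, $d\ge1$, and $\eta>0$, there is a $\delta>0$ with the following property. If $n\ge d$ and $|\mathcal A|\ge q^n2^{-\delta n}$, then a uniformly random set of $d$ coordinates is free for $\mathcal A$ with probability at least $1-\eta$.*

**Proof.** Let $\chi$ be uniform in $\mathcal A$. Define the *deficit* of $J$ as $d\log_2q$ minus the entropy of $\chi|_J$. It is nonnegative, and by subadditivity the deficits of disjoint sets sum to at most $\delta n$. Choosing $\lfloor n/d\rfloor\ge n/(2d)$ disjoint sets at random shows that the expected deficit of a random set is at most $2d\delta$.

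Only the uniform distribution has deficit zero. By compactness, a set that is not free has deficit at least some $\gamma=\gamma(q,d)>0$. Take $\delta=\eta\gamma/(2d)$ and apply Markov's inequality. ∎

## Appendix B: Proofs

Sections B.1 and B.2 prepare the diagram and its inputs, and Section B.3 proves Theorem 4.2.

### B.1 Cutting a diagram

We use the cut-and-paste principle for read-once programs [Wegener 2000], applied at several nodes simultaneously. Related cuts at one or two gates of a circuit appear in Bova et al. [2016] and in Mengel and Vinall-Smeeth [2026].

Call a DLDD *smooth* if $\mathrm{var}(\text{root})$ contains all variables and, whenever $v$ tests $t$, both children of $v$ have variable set $\mathrm{var}(v)\setminus\{t\}$. A DLDD on $N$ variables can be made smooth by inserting redundant tests above the root and on the edges that leave decision nodes. This multiplies its size by $O(N)$. Fix a smooth DLDD for a function $f$, and let $f_v$ be the function computed at $v$.

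The *run* of an input $D$ consists of the nodes reached from the root by following all edges out of gates and the edges selected by $D$ out of decision nodes. We omit the nodes $v$ with $\mathrm{var}(v)=\emptyset$. By the condition on gates, the run is a tree, and incomparable nodes in it have disjoint variable sets.

A *frontier* is a set $F$ of pairwise incomparable nodes of the run. We write $\mathrm{var}(F)=\bigcup_{v\in F}\mathrm{var}(v)$. We say that $F$ is *above* $F'$ if each node of $F'$ lies in the subtree of a node of $F$.

**Lemma B.1.** *Let $F$ be a frontier in the run of $D$, and let $V=\mathrm{var}(F)$. There is a function $g:\{0,1\}^F\to\{0,1\}$ such that*
$$f\bigl((D\setminus V)\cup Y\bigr)=g\bigl((f_v(Y))_{v\in F}\bigr)\qquad\text{for all }Y\subseteq V.$$

**Proof.** Consider a decision node of the run outside the subtrees of $F$. For each $v\in F$, it is either a proper ancestor of $v$ or incomparable with $v$. In both cases it tests a variable outside $\mathrm{var}(v)$. The part of the run outside these subtrees is therefore the same for all $Y$, and it computes the output from the values at $F$. ∎

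We call such a pair $(F,g)$ a *cut* of $D$. A *chain* for $D$ is a sequence of cuts whose frontiers $F_0=\{\text{root}\},F_1,\dots,F_L=\emptyset$ are each above the next. Its *windows* are the sets $\mathrm{var}(F_{i-1})\setminus\mathrm{var}(F_i)$. They partition the variables. A chain is *$h$-bounded* if it has at most $h$ cuts, each with at most $h$ nodes.

**Lemma B.2.** *For all $h$ and $\varepsilon>0$, there is an $h'$ with the following property. Let $w$ be a probability distribution on the variables. Every $h$-bounded chain for $D$ can be extended, by inserting cuts, to an $h'$-bounded chain in which each window has at most one variable or has weight at most $\varepsilon$.*

**Proof.** Consider consecutive frontiers $F$ and $F'$. Starting from $G=F$, repeat the following until $G=F'$. If $G$ has a node $v$ with $w(\mathrm{var}(v))\le\varepsilon$ whose subtree avoids $F'$, delete $v$. Otherwise, replace a node of $G\setminus F'$ by its children in the run.

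The frontier $G$ stays above $F'$, and the total size of its subtrees decreases, so the process reaches $F'$. Just before a replacement, every node of $G$ has weight greater than $\varepsilon$ or has a node of $F'$ in its subtree. Thus we always have $|G|\le h+1/\varepsilon+1$. By smoothness, each step removes from $\mathrm{var}(G)$ at most one variable or a set of weight at most $\varepsilon$.

Now merge adjacent windows between $F$ and $F'$ as long as their union has weight at most $\varepsilon$. In the end every two adjacent windows have total weight greater than $\varepsilon$, so at most $2/\varepsilon+1$ windows remain. Do this for each consecutive pair, and use Lemma B.1 to turn the new frontiers into cuts. ∎

### B.2 A family of inputs

Suppose that $Q$ has no schedule over a finite set $A$. It then has none over a superset of $A$, so we may assume that $|A|>r$. Put $\Theta=\mathrm{Tup}(A)$.

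Conditions S1–S3 relate a type only to its parent. Hence there is a type $\tau_0$ of length zero for which they already cannot be met on the set $\mathcal T$ consisting of $\tau_0$ and its descendants. In what follows, a *pair* is a pair $(\vec a,\tau)$ with $\vec a$ in $A$ and $\tau\in\mathcal T$ of length $|\vec a|$.

We build one instance that realizes all types in $\mathcal T$. Let $\vec z_{\tau_0}$ be empty. For every other $\tau\in\mathcal T$, take a new element $z_\tau$ and put $\vec z_\tau=\vec z_{\tau^-}z_\tau$. For each $\tau\in\mathcal T$, choose an instance $B_\tau$ of type $\tau$ over $\vec z_\tau$ whose other elements are new and private to it. Let $A'$ be the set of all these private elements, and put $A^+=A\cup A'$. We take $B(\vec a,\tau)$ to be $B_\tau$ with $\vec z_\tau$ renamed to $\vec a$.

For each pair $(\vec a,\tau)$ and each $X\subseteq\Theta$ with $X\preceq_{\vec a}B(\vec a,\tau)$, including $X=\emptyset$, define an injection $\pi_{\vec a,\tau,X}$ on $A^+$. It sends $\vec a$ to $\vec z_\tau$, fixes $A'$, and sends $A\setminus\vec a$ to new elements reserved for this triple.

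The instances $B_\tau$ and $\pi_{\vec a,\tau,X}(X)$ are called *pieces*. Let $Z$ be their union. Let $K$ be the union of the ranges of the injections, and put $q=|K|\ge2$. None of these objects depends on $n$.

**Lemma B.3.** *If $Z'$ is a union of pieces that includes every $B_\sigma$, then $Z'\preceq_{\vec z_\tau}B_\tau$ for all $\tau\in\mathcal T$.*

**Proof.** Arrange the pieces in a tree. Join $B_\sigma$ to $B_{\sigma^-}$ by an edge labeled $\vec z_{\sigma^-}$. Attach each piece $\pi_{\vec a,\sigma,X}(X)$ to $B_\sigma$ by an edge labeled $\vec z_\sigma$. Remove leaves one at a time, beginning with the pieces of the second kind, until only $B_\tau$ remains.

Suppose that a leaf $G$ is removed, with neighbor $G'$ and edge label $\vec s$. Then $G\preceq_{\vec s}G'$. For pieces of the second kind this is the condition on $X$. For the others it holds because $B_\sigma$ and $B_{\sigma^-}$ have the same type over $\vec z_{\sigma^-}$.

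An element of $G$ outside $\vec s$ is private to $G$, unless $G=B_\sigma$, $G'=B_{\sigma^-}$, and the element is $z_\sigma$. In that case all pieces below $B_\sigma$ have been removed, and $\tau$ is neither $\sigma$ nor a descendant of $\sigma$. In either case the element occurs neither in another remaining piece nor in $\vec z_\tau$.

If $Y$ is the union of the other remaining pieces, Lemma 3.2 therefore gives $G\cup Y\preceq_{\vec z_\tau}G'\cup Y=Y$. The claim follows by transitivity. ∎

A *coloring* is a map $\chi:[n]\to K$. It defines the input
$$D_\chi=\{t\in\mathrm{Tup}([n]):\chi(t)\in Z\}.$$

**Lemma B.4.** *Let $B=B(\vec a,\tau)$, let $e:A^+\to[n]$ be injective, and suppose that $\chi\circ e=\pi_{\vec a,\tau,X}$. Then $e(B\cup X)\subseteq D_\chi$. Moreover, if $Y\subseteq\Theta$ and*
$$e(B\cup X\cup Y)\subseteq I\subseteq D_\chi\cup e(Y),$$
*then $Q(I)=Q(B\cup X\cup Y)$.*

**Proof.** Write $\pi=\pi_{\vec a,\tau,X}$. The first claim holds because $\pi(B)=B_\tau$ and $\pi(X)$ are pieces.

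Let $Z'$ be the union of the pieces other than the one for the triple $(\vec a,\tau,X)$. The map $\chi$ is a homomorphism from $I$ to $Z'\cup\pi(X\cup Y)$. The instances $Z'$ and $\pi(X\cup Y)$ share only elements of $\vec z_\tau$. By Lemmas B.3 and 3.2,
$$I\preceq Z'\cup\pi(X\cup Y)\preceq B_\tau\cup\pi(X\cup Y)=\pi(B\cup X\cup Y).$$
The last instance is isomorphic to $B\cup X\cup Y$, of which $I$ contains a copy. So $I$ and $B\cup X\cup Y$ have the same type. ∎

### B.3 Proof of Theorem 4.2

Let $n$ be sufficiently large, and consider a smooth DLDD of size $s\ge2$ for $Q_n$. Since smoothing costs a polynomial factor, it suffices to prove that $s=2^{\Omega(n)}$.

Choose $\eta>0$ so that $2\eta$ times the number of pairs is less than $1$. Put $\theta=|\Theta|$, and choose $0<\varepsilon<1/\theta$ with
$$2^{\theta+1}\,\theta\,(\theta\varepsilon)^{1/\theta}\le\eta. \tag{1}$$
Apply Lemma A.2 to $q$, $\eta$, and each of $d=|A^+|-r,\dots,|A^+|$. Let $\delta$ be half of the smallest resulting constant. Call a set of colorings *large* if it has at least $q^n2^{-\delta n}$ members.

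*Selecting chains.* For each injection $e:A^+\to[n]$ and each pair $(\vec a,\tau)$, we define a set $\mathcal A_e(\vec a,\tau)$ of colorings. If this set is nonempty, we also define one sequence of cuts that is a chain for $D_\chi$ for every $\chi$ in the set. We use induction on $|\vec a|$.

If $\vec a$ is empty, every coloring is a *candidate*, and it starts with a chain whose frontiers are $\{\text{root}\}$ and $\emptyset$. Otherwise let $a$ be the last entry of $\vec a$. The candidates are then the colorings in $\mathcal A_e(\vec a^-,\tau^-)$ with $\chi(e(a))=z_\tau$, and they start with the chain of $(\vec a^-,\tau^-)$.

Let $e'$ be a uniformly random injection $A^+\to[n]$ that agrees with $e$ on $\vec a$. Define a probability distribution on the variables by
$$w(t)=\Pr[t\in e'(\Theta)]/\theta.$$
Extend the chain of each candidate by Lemma B.2. Select the most frequent resulting chain, and let $\mathcal A_e(\vec a,\tau)$ be the set of candidates that produce it. If there are no candidates, this set is empty. We make all choices by fixed rules, so the set and its chain depend on $e$ only through $e(\vec a)$.

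Every member of $\mathcal A_e(\vec a,\tau)$ maps $e(\vec a)$ to $\vec z_\tau$. A chain has been extended at most $r+1$ times, so all chains are $h$-bounded for a constant $h$. The number of such chains, including their functions $g$, is at most $s^c$ for a constant $c$. Thus each selection retains at least a fraction $s^{-c}$ of the candidates.

*Choosing the injection.* Call a pair $(\vec a,\tau)$ *bad* for $e$ if $\mathcal A_e(\vec a,\tau)$ is large and one of the following holds:

- (i) the set $e(A^+\setminus\vec a)$ is not free for $\mathcal A_e(\vec a,\tau)$;
- (ii) some $\Delta\subseteq\Theta$ with at least two tuples and no common element outside $\vec a$ is mapped by $e$ into a single window of the chain of $(\vec a,\tau)$.

Choose $e$ uniformly, and condition on $e(\vec a)$. This fixes the set of colorings and its chain. Assume that the set is large. Its members all agree on $e(\vec a)$, so we may regard them as colorings of the other $n-|\vec a|\ge n/2$ coordinates. By Lemma A.2, event (i) has probability at most $\eta$.

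For (ii), fix $\Delta$ and put $d=|\Delta|$. Only windows $W$ with at least two variables matter, and they satisfy $w(W)\le\varepsilon$. For each $t\in\Delta$, the definition of $w$ gives $\Pr[e(t)\in W]\le\theta w(W)$.

Temporarily sample the images of $A\setminus\vec a$ independently and uniformly from $[n]\setminus e(\vec a)$. Let $E_t$ be the event that the sampled map is injective on the elements of $t$ and sends $t$ into $W$. Then $\Pr[E_t]\le\theta w(W)$. No element outside $\vec a$ occurs in all tuples of $\Delta$, so Lemma A.1 applies to these events.

For large $n$ the sampled map is injective with probability at least $1/2$. Conditioned on being injective, it is distributed as $e|_A$. Hence
$$\Pr[e(\Delta)\subseteq W]\le2\bigl(\theta w(W)\bigr)^{d/(d-1)}\le2\theta\,w(W)\,(\theta\varepsilon)^{1/\theta}.$$
Summing over $W$ and $\Delta$ and using (1), we find that event (ii) has probability at most $\eta$.

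Each pair is thus bad with probability at most $2\eta$. By the choice of $\eta$, we can fix an injection $e$ for which no pair is bad.

*Reading off a schedule.* Suppose, for a contradiction, that
$$(2qs^c)^{r+1}\le2^{\delta n}. \tag{2}$$
We claim that every pair satisfies
$$|\mathcal A_e(\vec a,\tau)|\ge q^n(2qs^c)^{-(|\vec a|+1)}.$$
This is clear when $\vec a$ is empty. If it holds for $(\vec a^-,\tau^-)$, then by (2) the set for that pair is large, so $e(A^+\setminus\vec a^-)$ is free for it. At least a fraction $1/(2q)$ of its members therefore give the color $z_\tau$ to the last entry of $e(\vec a)$. The selection retains at least a fraction $s^{-c}$ of these, which proves the claim. In particular, all the sets are large, and neither (i) nor (ii) holds for any pair.

For $t,t'\in\Theta$, let $t\sqsubseteq_{\vec a,\tau}t'$ if the window of $e(t)$ is no later than the window of $e(t')$ in the chain of $(\vec a,\tau)$. Condition S1 holds because each chain extends the chain of its parent. Condition S2 holds because (ii) fails.

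To verify S3, consider a prefix $P$. It has the form $\{t\in\Theta:e(t)\notin V\}$, where $V=\mathrm{var}(F)$ for a cut $(F,g)$ of the chain. Put $B=B(\vec a,\tau)$. Let $X\subseteq P$ satisfy $X\preceq_{\vec a}B$, and let $Y\subseteq\Theta\setminus P$. Since (i) fails, $\mathcal A_e(\vec a,\tau)$ contains colorings $\chi$ and $\chi'$ with
$$\chi\circ e=\pi_{\vec a,\tau,X}\qquad\text{and}\qquad\chi'\circ e=\pi_{\vec a,\tau,\emptyset}.$$
Consider the inputs
$$I=(D_\chi\setminus V)\cup\bigl(e(B\cup Y)\cap V\bigr),\qquad I'=(D_{\chi'}\setminus V)\cup\bigl(e(B\cup Y)\cap V\bigr).$$
The pair $(F,g)$ is a cut of both $D_\chi$ and $D_{\chi'}$, so $Q(I)=Q(I')$.

We have $e(X)\cap V=\emptyset$ and $e(Y)\subseteq V$. By the first part of Lemma B.4, it follows that
$$e(B\cup X\cup Y)\subseteq I\subseteq D_\chi\cup e(Y),\qquad e(B\cup Y)\subseteq I'\subseteq D_{\chi'}\cup e(Y).$$
The second part of that lemma now gives
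$$Q(B\cup X\cup Y)=Q(I)=Q(I')=Q(B\cup Y).$$

Thus S1–S3 hold for all pairs, contrary to the choice of $A$ and $\tau_0$. So (2) fails for all sufficiently large $n$, and $s=2^{\Omega(n)}$. ∎

## References

Beame, P., J. Li, S. Roy, and D. Suciu (2013). Lower bounds for exact model counting and applications in probabilistic databases. In *Proc. UAI*. arXiv:1309.6815.

Beame, P., J. Li, S. Roy, and D. Suciu (2017). Exact model counting of query expressions: Limitations of propositional methods. *ACM Transactions on Database Systems 42*(1). Earlier version: arXiv:1312.4125.

Bova, S., F. Capelli, S. Mengel, and F. Slivovsky (2016). Knowledge compilation meets communication complexity. In *Proc. IJCAI*.

Bova, S. and S. Szeider (2017). Circuit treewidth, sentential decision, and query compilation. In *Proc. PODS*. arXiv:1701.04626.

Chung, F. R. K., R. L. Graham, P. Frankl, and J. B. Shearer (1986). Some intersection theorems for ordered sets and graphs. *Journal of Combinatorial Theory, Series A 43*, 23–37.

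Dalvi, N. and D. Suciu (2012). The dichotomy of probabilistic inference for unions of conjunctive queries. *Journal of the ACM 59*(6).

Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability 20*(4), 1893–1901.

Huang, J. and A. Darwiche (2007). The language of search. *Journal of Artificial Intelligence Research 29*, 191–219.

Jha, A. and D. Suciu (2013). Knowledge compilation meets database theory: Compiling queries to decision diagrams. *Theory of Computing Systems 52*(3), 403–440.

Mengel, S. and H. Vinall-Smeeth (2026). New compilation lower bounds for lineages. arXiv:2612.18629.

Monet, M. (2020). Solving a special case of the intensional vs extensional conjecture in probabilistic databases. In *Proc. PODS*, 149–163.

Wegener, I. (2000). *Branching Programs and Binary Decision Diagrams*. SIAM.
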